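\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Jbar}{\overline{J}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\oPic}{\overline{\operatorname{Pic}}}

\title[Double Hurwitz numbers and the Picard variety]{Double Hurwitz numbers are top intersections on a compactified Picard variety}
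\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goulden, Jackson and Vakil conjectured an ELSV-type formula for one-part double Hurwitz numbers on a compactification of the universal Picard variety, subject to a list of geometric properties. We prove the conjecture in every genus $g\ge 2$, with an irreducible compactification and its ordinary fundamental class, together with their companion conjecture on $\la_g$. In genus one we show that no compactification works. For arbitrary double Hurwitz numbers in positive genus we obtain the formula proposed by Bayer, Cavalieri, Johnson and Markwig, with the chambers of polynomiality realized by a variation of stability on a single stack. Our spaces come from fine compactified Jacobians by modifying finitely many boundary points. They are not canonical: the proof shows that, for $g\ge2$, the conjectured properties are compatible with every solution of the string and dilaton equations that has the right degrees.
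\end{abstract}

\maketitle

\section{Introduction and background}

This section states the conjecture and our results, and relates them to earlier work and to the enumeration of star factorizations. We work over $\CC$, and Chow groups have rational coefficients.

\subsection{One-part double Hurwitz numbers and the Main Theorem}

Let $\al$ and $\be$ be partitions of $d$ with $m$ and $n$ parts. The \emph{double Hurwitz number} $H^g_{\al,\be}$ counts connected genus $g$ covers of $\PP^1$ with profile $\al$ over $0$, profile $\be$ over $\infty$, and $r=2g-2+m+n$ further fixed simple branch points. The preimages of $0$ and $\infty$ are labelled, and each cover is weighted by the reciprocal of its number of automorphisms. In the \emph{one-part} case $\al=(d)$, Goulden, Jackson and Vakil \cite[Theorem 3.1]{gjv} proved that
\begin{equation}\label{onepart}
\frac{H^g_{(d),\be}}{r!\,d}=d^{\,2g-3+n}\,[t^{2g}]\,\frac{\prod_{i=1}^nS(\be_it)}{S(t)},
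\qquad\text{where}\quad S(t):=\frac{\sinh(t/2)}{t/2},
\end{equation}
and $[t^{2g}]$ extracts a coefficient. With $d=\be_1+\cdots+\be_n$, the right hand side is a polynomial in $\be$ of degree $4g-3+n$. This is the dimension of the \emph{universal Picard variety} $\Pic_{g,n}$, which parametrizes smooth $n$-pointed curves of genus $g$ with a line bundle of degree zero. By analogy with the ELSV formula \cite{elsv}, they made the following conjecture. In genus zero it holds on $\Mbar_{0,n}$, so we state it for $g\ge1$.

\begin{cnj}[{\cite[Conjecture 3.5]{gjv}}]\label{conj}
For $g,n\ge1$ there are spaces $\oPic_{g,n}$, with classes $\Psi_i$ and $\La_{2k}$, such that
\begin{equation}\label{elsv}
H^g_{(d),\be}=r!\,d\int_{\oPic_{g,n}}\frac{\La_0-\La_2+\cdots+(-1)^g\La_{2g}}{(1-\be_1\Psi_1)\cdots(1-\be_n\Psi_n)}
\end{equation}
and the following properties hold.
\begin{enumerate}
\item[(P1)] $\oPic_{g,n}$ contains $\Pic_{g,n}$ as an open subset. It has a fundamental class of dimension $4g-3+n$, possibly virtual, which restricts to the usual one.
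\item[(P2)] There is a flat forgetful morphism $\pi:\oPic_{g,n+1}\to\oPic_{g,n}$ of relative dimension one, with $n$ sections whose images $\De_i$ are Cartier divisors. Pullback by $\pi$ and intersection with $\De_i$ preserve fundamental classes.
\item[(P3)] $\Psi_i$ is the first Chern class of a line bundle whose restriction to $\Pic_{g,n}$ is the pullback of the $i$-th cotangent line bundle on $\cM_{g,n}$. On $\oPic_{g,n+1}$ one has $\Psi_i=\pi^*\Psi_i+\De_i$ and $\Psi_i\De_i=0$ for $i\le n$.
\item[(P4)] $\La_{2k}=c_{2k}(V)$, where $V$ is a vector bundle of rank $2g$ that is isomorphic to its dual and is pulled back from $\oPic_{g,1}$.
\end{enumerate}
\end{cnj}

A companion conjecture in \cite[Section 3]{gjv} (see also \cite{cav}) adds a fifth property.
\begin{enumerate}
\item[(P5)] There is a morphism $\rho:\oPic_{g,n}\to\Mbar_{g,n}$ with $\rho_*\La_{2g}=\la_g$.
\end{enumerate}
The authors of \cite{gjv} envisage $\oPic_{g,n}$ as a \emph{compactification}, that is, a proper stack in which $\Pic_{g,n}$ is dense. They describe this as the most speculative part of the conjecture.

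\begin{thm}[Main Theorem]\label{main}
For every $g\ge2$, formula \eqref{elsv} and properties {\rm(P1)--(P5)} hold for a sequence of compactifications $\oPic_{g,n}$ with their ordinary fundamental classes. Each $\oPic_{g,n}$ is an integral proper Deligne--Mumford stack, $\pi$ is a family of nodal curves of genus $g$, and the $\Psi_i$ are the cotangent line classes of its sections. The stack $\oPic_{g,1}$ is smooth, and it has a morphism to a fine compactified Jacobian that is an isomorphism outside finitely many boundary points.
\end{thm}

For example, on the six-dimensional stack $\oPic_{2,1}$ we have
$$\int\Psi_1^6=\frac1{1920},\qquad \int\La_2\Psi_1^4=\frac1{576},\qquad \int\La_4\Psi_1^2=\frac7{5760}.$$

The construction involves choices, and it takes \eqref{onepart} as an input. It therefore gives no new proof of \eqref{onepart}, and we do not claim that $\oPic_{g,n}$ represents a natural moduli problem. In fact we prove the following more general statement.

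\begin{thm}\label{general}
Fix $g\ge2$. For $n\ge1$ let $F_n\in\QQ[\be_1,\ldots,\be_n]$ be a symmetric polynomial whose terms have degrees of the form $4g-3+n-2k$, $0\le k\le g$. Suppose that the string and dilaton equations
\begin{equation}\label{strdil}
F_{n+1}\big|_{\be_{n+1}=0}=(\be_1+\cdots+\be_n)F_n,\qquad
\frac{\partial F_{n+1}}{\partial\be_{n+1}}\bigg|_{\be_{n+1}=0}=(2g-2+n)F_n
\end{equation}
hold for all $n\ge 1$. Then there are compactifications, with all the geometric properties listed in Theorem~\ref{main}, for which the integral in \eqref{elsv} equals $F_n(\be)$.
\end{thm}

Thus (P1)--(P5) are consistent with \eqref{elsv}, but they are far from implying it. The next result shows that genus one must be excluded, and that some modification of the standard compactifications is unavoidable in every positive genus.

\begin{thm}\label{obstruction}
Let $g\ge1$. Let $P$ be a proper Deligne--Mumford stack containing $\Pic_{g,1}$ as a dense open substack, and let $\Psi_1$ be the class of a line bundle on $P$ that extends the cotangent line bundle. Suppose that \eqref{elsv} holds on $P$ for $n=1$. Then
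\begin{enumerate}
\item[(a)] $g\ne1$;
\item[(b)] $\Psi_1$ is not nef;
\item[(c)] $P$ is not one of the fine compactified Jacobians of Section~\ref{jac}.
\end{enumerate}
\end{thm}

So, as a statement about compactifications, the conjecture is true if and only if $g\neq1$. If extra connected components are allowed, as the wording of (P1) permits, then it is also true for $g=1$ (Section~\ref{obs}).

\subsection{Background}

\subsubsection{Earlier work on the conjecture}
In \cite[Proposition 3.11]{gjv} the space $\Mbar_{1,n+1}$ is proposed for genus one, and \cite{cav} records a doubt about the accompanying argument. The usual class $\psi_1$ on $\Mbar_{1,2}$ has degree one on the fibres of $\Pic_{1,1}\to\cM_{1,1}$, which violates (P3). By Theorem~\ref{obstruction}(a), no other choice of class or compactification repairs this.

Shadrin and Zvonkine \cite{sz} found integrable hierarchies governing the conjectural intersection numbers, without constructing the space. Do and Lewa\'nski \cite{dl} expressed $H^g_{(d),\be}$ through Chiodo classes and through stable maps to the classifying stack of a cyclic group. Their formulae use spaces or classes that depend on $\be$, and they note that none of them has all of (P1)--(P4).

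Compactified Picard varieties were constructed by Caporaso \cite{cap}, Esteves \cite{est}, Melo \cite{melo} and Kass and Pagani \cite{kp}. Bae, Molcho and Pixton \cite{bmp} have related their intersection theory to the double ramification cycle.

\subsubsection{Arbitrary double Hurwitz numbers}
Put $N=m+n$ and $x=(\al_1,\ldots,\al_m,-\be_1,\ldots,-\be_n)$. Write $H_g(x)=H^g_{\al,\be}$, and $x_I=\sum_{i\in I}x_i$ for $I\subseteq[N]:=\{1,\ldots,N\}$. For fixed $m$ and $n$, the \emph{walls} $x_I=0$, $\emptyset\ne I\subsetneq[N]$, cut the cone of such vectors into \emph{chambers}, and $H_g$ is a polynomial on each chamber \cite{gjv,cjm,joh}.

Bayer, Cavalieri, Johnson and Markwig proposed extending \eqref{elsv} to this setting, with one space for each chamber, arising from a variation of stability (see \cite{cav}, and the related question in \cite{melo}). Cavalieri and Marcus \cite{cm} gave a different intersection-theoretic formula, using relative stable maps. We obtain the proposed formula in positive genus.

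\begin{thm}\label{chambers}
Fix $g,m,n\ge1$. There is a smooth irreducible Deligne--Mumford stack $\cP$ of dimension $4g-3+N$, not necessarily separated, which carries a family of $N$-pointed nodal curves and a self-dual vector bundle $V$ of rank $2g$, with the following properties.
\begin{enumerate}
\item[(a)] Each $x$ off the walls defines a stability condition on $\cP$, pulled back from a stability condition for sheaves on stable curves. The stable locus $\cP(x)$ depends only on the chamber of $x$, and is a compactification of $\Pic_{g,N}$.
\item[(b)] Let $\Psi_i$ be the cotangent line classes and $\La_{2k}=c_{2k}(V)$. For every integer point $x$ off the walls,
$$H_g(x)=\int_{\cP(x)}\frac{\La_0-\La_2+\cdots+(-1)^g\La_{2g}}{(1-x_1\Psi_1)\cdots(1-x_N\Psi_N)}.$$
\end{enumerate}
\end{thm}

The classes $\Psi_i$ and $\La_{2k}$ are defined once and for all on $\cP$, so all wall-crossing comes from the change of stable locus. The proposal in \cite{cav} also asks that the $\La_{2k}$ be tautological. Ours are polynomials in Hodge classes and boundary divisors, although, as in Theorem~\ref{main}, the boundary of $\cP$ is not canonical.

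\subsubsection{Star factorizations}
Let $\al$ be a partition of $d$ with $m$ parts. Let $a_g(\al)$ be the number of transitive factorizations of a permutation of cycle type $\al$ into $r=d+m-2+2g$ transpositions of the form $(i\;d)$. Goulden and Jackson \cite{gj} proved that this number depends only on the cycle type, and asked for an ELSV-type formula for it. The Main Theorem provides one.

\begin{cor}
For $g\ge2$,
$$a_g(\al)=\frac{r!\,\al_1\cdots\al_m}{d!\,(2d-1)^{r-2}}\int_{\oPic_{g,m+d-1}}\frac{\La_0-\La_2+\cdots+(-1)^g\La_{2g}}{\prod_{i\le m}(1-\al_i\Psi_i)\prod_{i>m}(1-\Psi_i)}.$$
\end{cor}

\begin{proof}
Let $\be$ be obtained from $\al$ by adding $d-1$ parts equal to $1$. By \cite[Corollary 1.4]{gj},
$$d!\,(2d-1)^{r-1}a_g(\al)=\al_1\cdots\al_m\,H^g_{(2d-1),\be},$$
and the covers on the right have $r$ simple branch points. Now apply \eqref{elsv}.
\end{proof}

\subsection{Outline}
In Section~\ref{mod} we modify a family of curves over a single point of its base, and show that finitely many such modifications can change the relevant top intersections by any prescribed amounts. Section~\ref{one} applies this to a compactified Jacobian and its Picard bundle, and proves Theorems~\ref{main} and~\ref{general}. In Section~\ref{all} we place the modifications at points that are stable only in prescribed chambers, and prove Theorem~\ref{chambers}. Section~\ref{obs} contains the proof of Theorem~\ref{obstruction}, and Section~\ref{questions} lists some open problems.

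\section{Modifications at a point}\label{mod}

Throughout this section, $B$ is a smooth irreducible Deligne--Mumford stack of finite type and of dimension $D$. It is equipped with
\begin{itemize}
\item a family $q:\cC\to B$ of nodal curves of genus $g$;
\item disjoint sections $p_1,\ldots,p_\nu$ in the smooth locus of $q$;
\item a vector bundle $W$ of rank $g$.
\end{itemize}
With $K=c_1(\omega_q(p_1+\cdots+p_\nu))$, we put
$$\Psi_i=c_1(p_i^*\omega_q),\qquad \ka_j=q_*(K^{j+1}),\qquad \La_{2k}=c_{2k}(W\oplus W^\vee).$$
A closed point of $B$ is \emph{free} if its stabilizer is trivial. We write $\mathsf e_k$ for the elementary symmetric polynomials and $\mathsf p_j$ for the power sums. For a partition $\la$ with $l(\la)$ parts, $\ka_\la=\prod_j\ka_{\la_j}$ and $\mathsf p_\la=\prod_j\mathsf p_{\la_j}$.

The first lemma supplies exceptional divisors whose top self-intersection has either sign. It is the only step that needs $D\ge3$.

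\begin{lem}\label{divisor}
Suppose that $D\ge3$, and let $t$ be a non-zero rational number. There is a positive integer $M$ with the following property. For every free point $b$, there are a smooth Deligne--Mumford stack $B'$, a proper birational morphism $f:B'\to B$ that is an isomorphism outside $b$, and an effective Cartier divisor $E\subset B'$ lying over $b$, such that $\deg E^D=t/M$.
\end{lem}

\begin{proof}
The exceptional divisor of the blow-up of $b$ is $\PP^{D-1}$, and its top self-intersection is $(-1)^{D-1}$. A smooth conic in this $\PP^{D-1}$ has, in the blow-up, a normal bundle of degree $(2D-2)-2=2D-4>0$. Blowing up the conic gives a second exceptional divisor, with top self-intersection $(-1)^D(2D-4)$.

Choose the one of these two smooth divisors whose top self-intersection $s$ has the same sign as $t$. Take the root stack of order $h$ along it \cite{cad}, and let $E$ be the root divisor. The root stack is smooth, and $\deg E^D=s/h^D$. It remains to choose $h$ so that $M=th^D/s$ is an integer.
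\end{proof}

The second lemma attaches rational tails to the curves over such a divisor, and twists the bundle along it.

\begin{lem}\label{tails}
Let $b$ be a free point, let $f:B'\to B$ be a morphism from a smooth Deligne--Mumford stack of finite type, and let $E\subset B'$ be an effective Cartier divisor lying over $b$. Let $c=(c_1,\ldots,c_\nu)$, $u=(u_1,\ldots,u_D)$ and $w=(w_1,\ldots,w_g)$ be tuples of positive integers. Then $B'$ carries a family $\cC'$ of $\nu$-pointed nodal curves and a vector bundle $W'$, which agree with the pullbacks of $\cC$ and $W$ outside $E$, such that
\begin{align*}
\Psi_i'&=f^*\Psi_i+c_iE &&(1\le i\le\nu),\\
\ka_j'&=f^*\ka_j-\mathsf p_j(u)\,E^j &&(j\ge1),\\
\La_{2k}'&=f^*\La_{2k}+(-1)^k\,\mathsf e_k(w_1^2,\ldots,w_g^2)\,E^{2k} &&(1\le k\le g).
\end{align*}
The family $\cC'$ has the same stabilization as $f^*\cC$.
\end{lem}

\begin{proof}
Let $A$ be an infinitesimal neighbourhood of $b$, large enough that all the divisors $c_iE$, $u_aE$ and $w_lE$ map into $A$. Since $A$ is a local Artinian scheme, we can choose a trivialization of $W$ over $A$. We can also choose sections $s_1,\ldots,s_D$ of $\cC$ over $A$ through distinct smooth unmarked points of the fibre over $b$.

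\smallskip
\noindent\emph{The curve.} Let $\sigma:\cC'\to f^*\cC$ be the blow-up along the disjoint closed substacks $p_i(c_iE)$ and $Z_a=s_a(u_aE)$. \'Etale locally, each centre has ideal $(z,\tau^v)$, where $z$ is a fibre coordinate, $\tau$ is an equation of $E$, and $v$ is $c_i$ or $u_a$. The two charts of the blow-up are
$$z=\tau^vz'\qquad\text{and}\qquad zy=\tau^v.$$
Hence $q':\cC'\to B'$ is a family of nodal curves, in which each centre produces a rational tail over $E$. The relative dualizing sheaf is generated by $dz'=dz/\tau^v$ in the first chart and by $dz/z$ in the second.

The section $p_i$ lifts to the section $z'=0$ of the first chart. Its cotangent line is generated by $dz/\tau^{c_i}$, which gives the formula for $\Psi_i'$. Since $dz'/z'=dz/z$, the blow-ups at the marked points do not change the logarithmic dualizing sheaf. So if $G_a=\sigma^{-1}(Z_a)$ is the exceptional Cartier divisor over $Z_a$, then
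$$K'=\sigma^*K+G_1+\cdots+G_D.$$
The $G_a$ are disjoint, and $\sigma^*K\cdot G_a=0$ because every line bundle on $A$ is trivial. Therefore
$$\ka'_j=f^*\ka_j+\sum_aq'_*(G_a^{j+1}).$$

The centre $Z_a$ is regularly embedded in codimension two. Its normal bundle is an extension of $\cO(u_aE)$ by the vertical tangent line, which is trivial on $Z_a$. Its Segre class is therefore $(1+u_aE)^{-1}$. The divisor $G_a$ is the projectivization of this bundle, and $\cO(G_a)$ restricts to $\cO(-1)$ on it. As $Z_a$ maps isomorphically to $u_aE$, we obtain \cite[Section 3.1]{ful}
$$q'_*(G_a^{j+1})=(-1)^j(-u_aE)^{j-1}\cdot u_aE=-u_a^jE^j.$$
This gives the formula for $\ka_j'$.

\smallskip
\noindent\emph{The bundle.} Let $w_0=\max_l w_l$. The chosen trivialization identifies $f^*W(w_0E)/f^*W$ with $(\cO(w_0E)/\cO)^{\oplus g}$. Let $W'\subseteq f^*W(w_0E)$ be the preimage of $\bigoplus_l\cO(w_lE)/\cO$. Near $E$, the sheaf $W'$ is \'etale locally isomorphic to $\bigoplus_l\cO(w_lE)$, so it is a vector bundle. From $W'/f^*W\cong\bigoplus_l\cO(w_lE)/\cO$ we get $c(W')=f^*c(W)\prod_l(1+w_lE)$. Hence
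$$c(W'\oplus W'^\vee)=f^*c(W\oplus W^\vee)\prod_{l=1}^g(1-w_l^2E^2).$$
Since $E$ lies over a point, its product with any class of positive degree pulled back from $B$ is zero. The formula for $\La'_{2k}$ follows.
\end{proof}

By a \emph{modification at $b$} we mean an application of Lemma~\ref{tails} to a pair $(f,E)$ given by Lemma~\ref{divisor}. The result is again a stack with the data fixed at the start of this section, so modifications at distinct points can be performed in succession.

Let $\mathcal I$ be the finite set of triples $(k,a,\la)$, where $0\le k\le g$, $a=(a_1,\ldots,a_\nu)$ is a tuple of non-negative integers, $\la$ is a partition, and $2k+a_1+\cdots+a_\nu+|\la|=D$. Write $\Psi^a=\prod_i\Psi_i^{a_i}$.

\begin{pro}\label{prescribe}
Suppose that $D\ge3$. Let $\Sigma$ be an infinite set of free points of $B$, and let $T:\mathcal I\to\QQ$ be any function. Then there are modifications at finitely many distinct points of $\Sigma$ with the following property. If $U\subseteq B$ is an open substack that is proper over $\CC$ and contains $\Sigma$, and $U'$ is its preimage, then
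$$\int_{U'}\La'_{2k}\Psi'^{\,a}\ka'_\la=\int_U\La_{2k}\Psi^a\ka_\la+T(k,a,\la)\qquad\text{for all }(k,a,\la)\in\mathcal I.$$
\end{pro}

\begin{proof}
Consider one modification, and multiply the formulae of Lemma~\ref{tails}. All mixed terms vanish, because $E$ annihilates pulled back classes of positive degree. Since $f$ is birational, the integral indexed by $(k,a,\la)$ increases by $\deg E^D$ times
$$\Phi_{k,a,\la}(w,c,u):=(-1)^{k+l(\la)}\,\mathsf e_k(w_1^2,\ldots,w_g^2)\,c_1^{a_1}\cdots c_\nu^{a_\nu}\,\mathsf p_\la(u).$$

The power sums $\mathsf p_1(u),\ldots,\mathsf p_D(u)$ in $D$ variables are algebraically independent, and $w$, $c$, $u$ are disjoint sets of variables. Hence the polynomials $\Phi_{k,a,\la}$ are linearly independent. A non-zero polynomial cannot vanish at all tuples of positive integers, so the vectors $\Phi(w,c,u)\in\QQ^{\mathcal I}$ at such tuples span $\QQ^{\mathcal I}$.

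Write $T$ as a finite sum of terms $t\,\Phi(w,c,u)$ with $t\in\QQ\setminus\{0\}$. For each term, take $M$ from Lemma~\ref{divisor}, and perform the modification with parameters $(w,c,u)$ and $\deg E^D=t/M$ at $M$ new points of $\Sigma$. The total increase is $T$.
\end{proof}

\section{A proof of Theorem~\ref{main}}\label{one}

\subsection{Fine compactified Jacobians and the Picard bundle}\label{jac}

Let $C$ be a stable curve with $N\ge1$ marked points, and let $Y$ be a subcurve. Put $\omega_Y=\deg(\omega_C|_Y)$, and let $k_Y$ be the number of nodes joining $Y$ to the complementary subcurve $Y^c$, so that $\chi(\cO_Y)=(k_Y-\omega_Y)/2$. For a rank one torsion-free sheaf $F$ on $C$, let $F_Y$ be the torsion-free quotient of $F|_Y$.

Let $\phi(Y)$ be a fixed rational linear combination of $\omega_Y$ and the indicators $[p_i\in Y]$, such that $\phi(C)$ is an integer and $\phi(Y)$ is never an integer for a proper subcurve. (Proper subcurves are non-empty.) The sheaf $F$ is \emph{$\phi$-stable} if $\chi(F)=\phi(C)$ and $\chi(F_Y)>\phi(Y)$ for every proper subcurve $Y$.

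We use the following result of \cite{est,melo,kp}. The $\phi$-stable sheaves form a smooth, irreducible, proper Deligne--Mumford stack $\Jbar^\phi$ of dimension $4g-3+N$, called a \emph{fine compactified Jacobian}. It is open in the stack of simple rank one torsion-free sheaves modulo scalars. The morphism $\rho:\Jbar^\phi\to\Mbar_{g,N}$ is representable and flat, and there is a universal sheaf, trivialized along $p_1$. After twisting by a multiple of $p_1$, the preimage of $\cM_{g,N}$ is $\Pic_{g,N}$; its complement is the \emph{boundary}.

We shall perturb stability conditions by
$$\vep(Y):=[p_1\in Y]-\frac{\omega_Y+\#\{i:p_i\in Y\}}{2g-2+N}.$$
We have $\vep(C)=0$. For a proper subcurve the fraction lies strictly between $0$ and $1$, so $0<|\vep(Y)|<1$, and $\vep(Y)>0$ exactly when $p_1\in Y$.

For the rest of this section take $N=1$ and $\phi(Y)=-\omega_Y/2+\vep(Y)/2$, and write $\Jbar=\Jbar^\phi$. The sheaf $\cO_C$ is stable, so there is a unit section $e:\Mbar_{g,1}\to\Jbar$. Let $q$ be the universal stable curve over $\Jbar$, and let $\mathcal F$ be the universal sheaf. The next lemma is a form of the standard description of the unit section by a Picard bundle.

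\begin{lem}\label{picard}
The sheaf $W=R^1q_*(\mathcal F(-p_1))$ is a vector bundle of rank $g$ on $\Jbar$, and $\rho_*c_{2g}(W\oplus W^\vee)=\la_g$.
\end{lem}

\begin{proof}
Let $F$ be stable, and let $s$ be a non-zero section of $F$ with support $Y$. Suppose that $Y\ne C$. Stability gives $\chi(F_{Y^c})>-\omega_{Y^c}/2-1/2$, and hence $\chi(F_{Y^c})\ge-\omega_{Y^c}/2$. The kernel of $F\to F_{Y^c}$ therefore has Euler characteristic at most $-\omega_Y/2$, which is less than $\chi(\cO_Y)$. But $s$ embeds $\cO_Y$ in this kernel with cokernel of finite length, a contradiction. So $Y=C$, and since $\chi(F)=\chi(\cO_C)$, the map $s:\cO_C\to F$ is an isomorphism.

It follows that $H^0(F(-p_1))=0$ for every stable $F$. As $\chi(F(-p_1))=-g$, the sheaf $W$ is locally free of rank $g$ and commutes with base change.

The connecting homomorphism $\cO=p_1^*\mathcal F\to W$ is a section of $W$. It vanishes on a test scheme exactly when the trivialization along $p_1$ extends to a section of $\mathcal F$, and such a section is an isomorphism $\cO\to\mathcal F$. Its zero scheme is thus the unit section, which has codimension $g$. Hence $c_g(W)=e_*[\Mbar_{g,1}]$. Moreover $e^*W=R^1q_*\cO(-p_1)=R^1q_*\cO$ is the dual of the Hodge bundle. Therefore
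$$c_{2g}(W\oplus W^\vee)=(-1)^gc_g(W)^2=(-1)^ge_*c_g(e^*W)=e_*\la_g,$$
and the result follows on applying $\rho_*$.
\end{proof}

\subsection{Adding marked points}

Let $P_1$ be a smooth proper Deligne--Mumford stack of dimension $4g-2$, with a family of one-pointed nodal curves and a bundle $W$ of rank $g$. We add marked points by taking universal curves repeatedly, using the stacks $\fM_{g,n,\mathbf 1}$ of Costello \cite{cos}, as developed in \cite[Sections 2 and 3]{bs}. These parametrize $n$-pointed nodal curves whose components are labelled $\mathbf 0$ or $\mathbf 1$, where some component has label $\mathbf 1$ and those with label $\mathbf 0$ are stable. The forgetful morphism $\fM_{g,n+1,\mathbf 1}\to\fM_{g,n,\mathbf 1}$ is the universal curve.

Label every component of the curves over $P_1$ by $\mathbf 1$, and put
$$P_n:=P_1\times_{\fM_{g,1,\mathbf 1}}\fM_{g,n,\mathbf 1}.$$
Then $\pi:P_{n+1}\to P_n$ is a family of nodal curves with $n$ disjoint sections $\De_i$ in its smooth locus. Permutations of the markings $2,\ldots,n$ act on $P_n$ over $P_1$. We pull $\Psi_i$ and $\ka_j$ back from $\fM_{g,n,\mathbf 1}$, and $\La_{2k}$ from $P_1$. As for stable curves \cite{ac}, the following identities hold on $P_{n+1}$ for $i\le n$ and $j\ge1$ \cite[Section 3]{bs}:
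\begin{equation}\label{comparison}
\begin{gathered}
\Psi_i=\pi^*\Psi_i+\De_i,\qquad \Psi_i\De_i=\Psi_{n+1}\De_i=0,\qquad \ka_j=\pi^*\ka_j+\Psi_{n+1}^j,\\
\pi_*\Psi_{n+1}=2g-2+n,\qquad \pi_*\Psi_{n+1}^{j+1}=\ka_j.
\end{gathered}
\end{equation}
Define
$$I_n(\be):=\int_{P_n}\frac{\La_0-\La_2+\cdots+(-1)^g\La_{2g}}{(1-\be_1\Psi_1)\cdots(1-\be_n\Psi_n)}.$$

\begin{lem}\label{reduction}
Let $(F_n)$ satisfy the hypotheses of Theorem~\ref{general}, for some $g\ge1$. There are rational numbers $R(k,a_1,\la)$, depending only on $(F_n)$, with the following property. If
$$\int_{P_1}\La_{2k}\Psi_1^{a_1}\ka_\la=R(k,a_1,\la)\qquad\text{whenever}\quad 2k+a_1+|\la|=4g-2,$$
then $I_n=F_n$ for all $n\ge1$.
\end{lem}

\begin{proof}
By \eqref{comparison}, on $P_{n+1}$ we have $\Psi_i^{a}=\pi^*\Psi_i^{a}+\De_i\,\pi^*\Psi_i^{a-1}$ for $a\ge1$, and $\Psi_{n+1}\Psi_i^a=\Psi_{n+1}\pi^*\Psi_i^a$. The projection formula then shows that $(I_n)$ satisfies \eqref{strdil}.

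Both $I_n$ and $F_n$ are symmetric in $\be_2,\ldots,\be_n$. So if some exponent $a_i$ with $i\ge2$ is $0$ or $1$, then \eqref{strdil} expresses the coefficient of $\be^a$ in $I_n$ through $I_{n-1}$, and the coefficient in $F_n$ through $F_{n-1}$ in the same way. By induction on $n$, it suffices to match the coefficients with $a_2,\ldots,a_n\ge2$. These include all coefficients for $n=1$.

For $a\ge2$, \eqref{comparison} gives
$$\pi_*\Big(\Psi_{n+1}^a\,\ka_\la\prod_{i\le n}\Psi_i^{a_i}\Big)
=\prod_{i\le n}\Psi_i^{a_i}\cdot\pi_*\Big(\Psi_{n+1}^a\prod_j\big(\pi^*\ka_{\la_j}+\Psi_{n+1}^{\la_j}\big)\Big).$$
The last pushforward is $\ka_{a-1}\ka_\la$ plus monomials with fewer factors, all of positive index. Now let $\la$ have the parts $a_2-1,\ldots,a_n-1$. Applying this repeatedly, we obtain
$$\int_{P_n}\La_{2k}\Psi_1^{a_1}\cdots\Psi_n^{a_n}
=\int_{P_1}\La_{2k}\Psi_1^{a_1}\Big(\ka_\la+\sum_{|\mu|=|\la|,\ l(\mu)<l(\la)}\gamma_{\la\mu}\ka_\mu\Big),$$
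where the integers $\gamma_{\la\mu}$ do not depend on $P_1$.

Up to permuting $a_2,\ldots,a_n$, the coefficients to be matched are thus indexed by the triples $(k,a_1,\la)$ with $2k+a_1+|\la|=4g-2$. The conditions that they agree form a unitriangular linear system in the integrals over $P_1$. Let $R$ be its solution.
\end{proof}

\subsection{The compactifications}

\begin{proof}[Proof of Theorem~\ref{general}]
Apply Proposition~\ref{prescribe} to $B=\Jbar$, with its stable curve and the bundle $W$ of Lemma~\ref{picard}. Here $\nu=1$ and $D=4g-2\ge6$. A general one-pointed irreducible curve of genus $g\ge2$ with one node has no non-trivial automorphisms. Since $\rho$ is representable, the points of $\Jbar$ over such a curve are free, and we take them as $\Sigma$. Take
$$T(k,a_1,\la)=R(k,a_1,\la)-\int_{\Jbar}\La_{2k}\Psi_1^{a_1}\ka_\la,$$
and let $P_1$ be the modified stack, with bundle $W'$. Put $\oPic_{g,n}=P_n$, and let $V$ be the pullback of $W'\oplus W'^\vee$. By Lemma~\ref{reduction}, the integral in \eqref{elsv} equals $F_n$.

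It remains to check the geometric properties. The stack $P_1$ is smooth, irreducible and proper. Nothing has been changed over $\cM_{g,1}$, so the preimage of $\cM_{g,n}$ under the stabilization morphism $\rho:P_n\to\Mbar_{g,n}$ is $\Pic_{g,n}$. Each $\pi$ is proper and flat, with reduced fibres and a smooth connected generic fibre. By induction, $P_n$ is integral and proper, of dimension $4g-3+n$. This proves (P1) and (P2). Property (P3) follows from \eqref{comparison}, and (P4) from the definition of $V$.

For (P5), first let $n=1$. Each modification changes $\La_{2g}$ by a multiple of $E^{2g}$. This is a cycle of dimension $2g-2>0$ lying over a point, so its pushforward to $\Mbar_{g,1}$ is zero. Hence $\rho_*\La_{2g}=\la_g$ by Lemma~\ref{picard}.

For general $n$, the morphism $P_n\to P_1\times_{\Mbar_{g,1}}\Mbar_{g,n}$ is proper. Its target is integral, by the argument just used for $P_n$, and it is an isomorphism over $\Pic_{g,n}$. So it preserves fundamental classes. By flat base change, $\rho_*\La_{2g}$ is the pullback of $\la_g$ from $\Mbar_{g,1}$, which is $\la_g$.
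\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F_n$ be the right hand side of \eqref{onepart}. It is symmetric, and since $S$ is even, its terms have degrees $4g-3+n-2k$ with $0\le k\le g$. Equations \eqref{strdil} follow from $S(0)=1$ and $S'(0)=0$, as was observed in \cite{gjv}. Now apply Theorem~\ref{general}.
\end{proof}

\section{A proof of Theorem~\ref{chambers}}\label{all}

Fix $g,m,n\ge1$, and put $D=4g-3+N\ge3$.

\subsection{A decomposition indexed by trees}

By an \emph{oriented tree} we mean a trivalent tree with legs labelled $1,\ldots,N$, in which one end of each edge is declared positive. For $N=2$ we take the single vertex with two legs. A vector $x$ is \emph{compatible} with an oriented tree if, for every edge, the set $I$ of legs on its positive side satisfies $x_I>0$. Compatibility depends only on the chamber of $x$.

Let $\mathcal V$ be the space of rational polynomial functions on the hyperplane $x_1+\cdots+x_N=0$ that are sums of homogeneous polynomials of degrees $D-2k$, $0\le k\le g$. Johnson \cite{joh} proved that $H_g$ agrees on each chamber with an element of $\mathcal V$. The following lemma comes from his commutation algorithm.

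\begin{lem}\label{trees}
There are polynomials $Q_\theta\in\mathcal V$, indexed by oriented trees $\theta$, such that for every integer point $x$ off the walls,
$$H_g(x)=\sum_{\theta\text{ compatible with }x}Q_\theta(x).$$
\end{lem}

\begin{proof}
Put $\varsigma(z)=e^{z/2}-e^{-z/2}$. For $I\subseteq[N]$, write $x_I=\al_I-\be_I$, where $\al_I$ is the sum of the positive entries indexed by $I$. Let $\cE_I$ be the operator $\cE_{x_I}(\be_Iz)$ on the infinite wedge, in the notation of \cite{joh}. Off the walls every cover is connected. We use the following facts from \cite{ok,joh}:
\begin{gather*}
\sum_{h\ge0}H_h(x)\frac{z^{2h-2+N}}{(2h-2+N)!}=\frac{\langle\cE_{\{1\}}\cdots\cE_{\{N\}}\rangle}{|x_1\cdots x_N|},
\qquad \langle\cE_{[N]}\rangle=\frac1{\varsigma(dz)},\\
[\cE_I,\cE_J]=\varsigma\big((\al_I\be_J-\al_J\be_I)z\big)\,\cE_{I\cup J}\quad\text{for disjoint }I,J,
\end{gather*}
and $\cE_I$ annihilates the vacuum when $x_I>0$.

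Consider $\langle\cE_{I_1}\cdots\cE_{I_s}\rangle$, where $I_1,\ldots,I_s$ partition $[N]$ and $s\ge2$. The numbers $x_{I_j}$ are non-zero and sum to zero. Take the last operator with $x_{I_j}>0$ and commute it to the right until it annihilates the vacuum. This leaves a sum of terms, in each of which two blocks have been merged. The list of terms depends only on the signs of the $x_{I_j}$.

Iterating, we express $\langle\cE_{\{1\}}\cdots\cE_{\{N\}}\rangle$ as a finite sum over sequences of merges. Each term is a product of factors $\varsigma((\al_I\be_J-\al_J\be_I)z)$ divided by $\varsigma(dz)$. Whether it occurs depends only on the signs of $x_I$ for the blocks $I$ formed in its own sequence. These blocks make up a rooted binary tree. Forgetting the root gives a trivalent tree, whose edges correspond to the splits $\{I,I^c\}$, where $I$ is one of these blocks and $2\le|I|\le N-2$. For $|I|=1$ or $N-1$, the sign of $x_I$ is already fixed by $m$ and $n$.

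Group the terms by oriented tree and extract the coefficient of $z^{2g-2+N}$. This proves the required formula with rational functions $\widetilde Q_\theta$ in place of $Q_\theta$. The integer points of a chamber are Zariski dense in the hyperplane, so for each chamber the formula is an identity of rational functions, and its left hand side lies in $\mathcal V$. Choose a $\QQ$-linear projection $\Pi$ from the rational functions onto $\mathcal V$, and put $Q_\theta=\Pi\widetilde Q_\theta$.
\end{proof}

\subsection{Variation of stability}

For a subcurve $Y$ put $x_Y=\sum_{p_i\in Y}x_i$. For rational $x$ off the walls and small rational $\eta>0$, let
$$\phi_x(Y)=\eta\,x_Y+\eta^2\,\vep(Y).$$
We have $x_Y=0$ only if $Y$ contains all of the marked points or none. So a sheaf $F$ with $\chi(F)=0$ is $\phi_x$-stable if and only if, for every proper subcurve $Y$,
\begin{equation}\label{xstable}
\begin{gathered}
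\chi(F_Y)\ge0,\\
\chi(F_Y)>0\quad\text{if $x_Y>0$ or $Y$ contains all the marked points.}
\end{gathered}
\end{equation}
In particular, $\Jbar(x):=\Jbar^{\phi_x}$ depends only on the chamber of $x$. Let $\cJ$ be the union of these finitely many open substacks of the stack of simple sheaves. It is a smooth irreducible Deligne--Mumford stack of dimension $D$.

\begin{lem}\label{points}
For each oriented tree $\theta$ that is compatible with some chamber, there is an infinite set $\Sigma_\theta$ of free boundary points of $\cJ$ with the following property. The set $\Sigma_\theta$ is contained in $\Jbar(x)$ if $x$ is compatible with $\theta$, and is disjoint from $\Jbar(x)$ otherwise. The sets $\Sigma_\theta$ are pairwise disjoint.
\end{lem}

\begin{proof}
Glue curves $C_v$ according to $\theta$. At one vertex use a general pointed irreducible curve of arithmetic genus $g$ with one node, and at the other vertices use $\PP^1$. The resulting stable curve $C$ is singular and has no non-trivial automorphisms. Let $\Sigma_\theta$ be the set of line bundles $L$ on $C$ for which $\chi(L|_{C_v})$ is the number of positive ends of edges at $v$, for every $v$. This set is infinite because $g\ge1$, and $\theta$ can be recovered from any of its points.

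For a subcurve $Y$, call an edge joining $Y$ to $Y^c$ \emph{positive} if its end in $Y$ is the positive one. Each edge with both ends in $Y$ contributes $1$ to $\sum_{C_v\subseteq Y}\chi(L|_{C_v})$, and its node contributes $-1$ to $\chi(L|_Y)$. Hence $\chi(L|_Y)$ is the number of positive edges joining $Y$ to $Y^c$. In particular $\chi(L)=0$, and $\chi(L|_Y)\ge0$.

Suppose that $x$ is compatible with $\theta$. For an edge $\epsilon$, let $x_\epsilon>0$ be the sum of the $x_i$ on its positive side. Then $x_Y=\sum\pm x_\epsilon$, summed over the edges joining $Y$ to $Y^c$, with sign $+$ for the positive ones. If $Y$ is a proper subcurve and $x_Y\ge0$, at least one of these edges must be positive. So \eqref{xstable} holds.

If $x$ is not compatible with $\theta$, then the negative side $Y$ of some edge has $x_Y>0$ and $\chi(L|_Y)=0$. So \eqref{xstable} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chambers}]
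Equip $\cJ$ with the universal stable curve, and let $W$ be the Hodge bundle. The classes $\Psi_i$ and $\La_{2k}$ are then pulled back from $\Mbar_{g,N}$, which has dimension less than $D$. So all their top intersections on each $\Jbar(x)$ vanish.

For each $\theta$ as in Lemma~\ref{points}, represent $Q_\theta$ by a polynomial in $x_1,\ldots,x_N$ with terms of degrees $D-2k$, $0\le k\le g$. Put $T_\theta(k,a,\la)=(-1)^k[x^a]\,Q_\theta$ if $\la$ is empty, and $T_\theta(k,a,\la)=0$ otherwise. Apply Proposition~\ref{prescribe} to $\Sigma_\theta$ and $T_\theta$, for each $\theta$ in turn. Let $\cP\to\cJ$ be the resulting stack, with bundle $W'$, and put $V=W'\oplus W'^\vee$.

Call a point of $\cP$ \emph{$x$-stable} if its image in $\cJ$ satisfies \eqref{xstable}. The stable locus $\cP(x)$ is the preimage of $\Jbar(x)$. It is proper and contains $\Pic_{g,N}$ as a dense open substack, which proves (a).

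By Lemma~\ref{points}, the modifications belonging to $\theta$ add $Q_\theta(x)$ to the integral in (b) when $x$ is compatible with $\theta$. Otherwise they do not meet $\Jbar(x)$. Part (b) now follows from Lemma~\ref{trees}.
\end{proof}

\section{A proof of Theorem~\ref{obstruction}}\label{obs}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
Since $\Pic_{g,1}$ is dense in $P$, the only class of dimension $4g-2$ that satisfies (P1) is the ordinary fundamental class. Comparing leading coefficients in \eqref{onepart} and \eqref{elsv} for $n=1$, we get
\begin{equation}\label{positive}
\int_P\Psi_1^{4g-2}=[t^{2g}]\,S(t)=\frac1{4^g(2g+1)!}>0.
\end{equation}
Choose a smooth connected projective variety $X$ with a generically finite surjection onto $P$, and pull $\Psi_1$ back to $X$. Its top self-intersection is still positive. The preimage $X^\circ$ of $\Pic_{g,1}$ is proper over the coarse moduli space of $\cM_{g,1}$, and $\Psi_1$ has degree zero on every curve in a fibre of this morphism.

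(a) Suppose that $g=1$. Then $X$ is a surface, and $X^\circ$ is proper over the affine $j$-line. Distinct general fibres are disjoint, algebraically equivalent, complete curves. Their class $\Gamma$ is therefore numerically non-trivial and satisfies $\Gamma^2=\Gamma\cdot\Psi_1=0$. But $\Psi_1^2>0$, so by the Hodge index theorem the intersection form is negative definite on the orthogonal complement of $\Psi_1$. This is a contradiction.

(b) If $\Psi_1$ were nef, then it would be big by \eqref{positive}. It would thus be numerically equivalent to the sum of an ample and an effective $\QQ$-divisor \cite[Section 2.2]{laz}. The fibres of $X^\circ$ are complete and of positive dimension, so one of them contains a complete irreducible curve not contained in the effective divisor. The class $\Psi_1$ would have positive degree on this curve, a contradiction.

(c) Suppose that $P=\Jbar^\phi$. Since $P$ is smooth, $\Psi_1-\rho^*\psi_1$ is a combination of boundary divisors of $P$. The morphism $\rho$ is flat, and its fibre over a curve with exactly one node is irreducible. So each boundary divisor of $P$ is a rational multiple of the pullback of a boundary divisor of $\Mbar_{g,1}$. Hence $\Psi_1$ is pulled back from $\Mbar_{g,1}$, which has dimension $3g-2<4g-2$. This contradicts \eqref{positive}.
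\end{proof}

Density is essential in part (a). For $g=1$ we have $D=2$, and the boundary of $\Jbar$ still has infinitely many free points, because the involution of the nodal curve fixes only finitely many line bundles. Blowing up such a point and taking roots gives divisors with $\deg E^2=-1/h^2$, so only the positive sign is missing from Lemma~\ref{divisor}.

To supply it, let $B'$ be the root stack of order $h$ of $\PP^2$ along a line, let $E$ be the root divisor, and let $f$ be the constant morphism to a free boundary point. Lemma~\ref{tails} applies, and $\deg E^2=1/h^2$. If we add such surfaces to $P_1$ as further connected components, the proof of Proposition~\ref{prescribe} again produces any prescribed integrals. Lemma~\ref{reduction} then gives \eqref{elsv} and (P1)--(P4) in genus one, on a disconnected space.

\section{Further questions}\label{questions}

Our results settle Conjecture~\ref{conj} as it is stated, but they leave the following problems open.

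\begin{enumerate}
\item Is there a canonical choice of $\oPic_{g,n}$, on which \eqref{elsv} can be derived from the geometry of branched covers? By Theorem~\ref{obstruction}, a construction that includes genus one must omit part of the Picard variety or add components to it.

\item Theorem~\ref{general} shows that (P1)--(P5) do not determine the intersection numbers. Is there a further geometric requirement, such as a splitting rule along boundary divisors, that singles out the Hurwitz numbers?

\item The first marked point plays a distinguished role in our spaces, as it does in (P4). Can they be chosen symmetric in all $n$ points while keeping (P5)?

\item Theorem~\ref{chambers} fixes $m$ and $n$. Can one stack serve for all sign patterns of $x$, so that the walls $x_i=0$ also come from a change of stability?
\end{enumerate}

\begin{thebibliography}{ELSV}

\bibitem[AC]{ac} E. Arbarello and M. Cornalba,
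\emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves},
J. Algebraic Geom. \textbf{5} (1996), 705--749.

\bibitem[BMP]{bmp} Y. Bae, S. Molcho and A. Pixton,
\emph{Fourier transforms and Abel--Jacobi theory},
arXiv:2506.06116.

\bibitem[BS]{bs} Y. Bae and J. Schmitt,
\emph{Chow rings of stacks of prestable curves I},
with an appendix joint with J. Skowera, Forum Math. Sigma \textbf{10} (2022); arXiv:2012.09887.

\bibitem[Cad]{cad} C. Cadman,
\emph{Using stacks to impose tangency conditions on curves},
Amer. J. Math. \textbf{129} (2007), 405--427.

\bibitem[Cap]{cap} L. Caporaso,
\emph{A compactification of the universal Picard variety over the moduli space of stable curves},
J. Amer. Math. Soc. \textbf{7} (1994), 589--660.

\bibitem[Cav]{cav} R. Cavalieri,
\emph{Hurwitz theory and the double ramification cycle},
Jpn. J. Math. \textbf{11} (2016), 305--331; arXiv:1410.8550.

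\bibitem[CJM]{cjm} R. Cavalieri, P. Johnson and H. Markwig,
\emph{Wall crossings for double Hurwitz numbers},
Adv. Math. \textbf{228} (2011), 1894--1937.

\bibitem[CM]{cm} R. Cavalieri and S. Marcus,
\emph{A geometric perspective on the piecewise polynomiality of double Hurwitz numbers},
Canad. Math. Bull. \textbf{57} (2014), 749--764.

\bibitem[Cos]{cos} K. Costello,
\emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products},
Ann. of Math. \textbf{164} (2006), 561--601.

\bibitem[DL]{dl} N. Do and D. Lewa\'nski,
\emph{On the Goulden--Jackson--Vakil conjecture for double Hurwitz numbers},
Adv. Math. \textbf{403} (2022); arXiv:2003.08043.

\bibitem[ELSV]{elsv} T. Ekedahl, S. Lando, M. Shapiro and A. Vainshtein,
\emph{Hurwitz numbers and intersections on moduli spaces of curves},
Invent. Math. \textbf{146} (2001), 297--327.

\bibitem[E]{est} E. Esteves,
\emph{Compactifying the relative Jacobian over families of reduced curves},
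Trans. Amer. Math. Soc. \textbf{353} (2001), 3045--3095.

\bibitem[F]{ful} W. Fulton,
\emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem[GJ]{gj} I. P. Goulden and D. M. Jackson,
\emph{Transitive powers of Young--Jucys--Murphy elements are central},
J. Algebra \textbf{321} (2009), 1826--1835.

\bibitem[GJV]{gjv} I. P. Goulden, D. M. Jackson and R. Vakil,
\emph{Towards the geometry of double Hurwitz numbers},
Adv. Math. \textbf{198} (2005), 43--92.

\bibitem[J]{joh} P. Johnson,
\emph{Double Hurwitz numbers via the infinite wedge},
Trans. Amer. Math. Soc. \textbf{367} (2015), 6415--6440.

\bibitem[KP]{kp} J. L. Kass and N. Pagani,
\emph{The stability space of compactified universal Jacobians},
Trans. Amer. Math. Soc. \textbf{372} (2019), 4851--4887.

\bibitem[L]{laz} R. Lazarsfeld,
\emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[M]{melo} M. Melo,
\emph{Compactifications of the universal Jacobian over curves with marked points},
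arXiv:1509.06177.

\bibitem[O]{ok} A. Okounkov,
\emph{Toda equations for Hurwitz numbers},
Math. Res. Lett. \textbf{7} (2000), 447--453.

\bibitem[SZ]{sz} S. Shadrin and D. Zvonkine,
\emph{Changes of variables in ELSV-type formulas},
Michigan Math. J. \textbf{55} (2007), 209--228.

\end{thebibliography}

\end{document}
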